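# A short proof that semi-convergence of multifraction reduction solves the word problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dehornoy proved that if multifraction reduction is semi-convergent for a strongly noetherian gcd-monoid with finitely many basic elements, then the enveloping group has decidable word problem. We give a self-contained proof of about one page. It uses no presentation of the monoid, no solution of the monoid's word problem and no size estimate. We also give a short proof of the application to Artin–Tits groups that avoids the Dehornoy–Dyer–Hohlweg theorem on finite Garside families. That theorem is replaced by an elementary positivity criterion for upper bounds in the weak order.

## 1. Introduction

### 1.1 Definitions

A *gcd-monoid* is a cancellative monoid $M$ in which $1$ is the only invertible element and any two elements have a left gcd and a right gcd. Write $a\le b$ if $b\in aM$. We then call $a$ a left divisor of $b$, and $b$ a right multiple of $a$. The monoid is *noetherian* if it has no infinite descending chain of proper left divisors or of proper right divisors. An *atom* is an element $\ne1$ that is not a product of two elements $\ne1$.

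In a noetherian gcd-monoid, the following facts and their mirror images hold.

* A nonempty product of elements $\neq1$ is $\ne1$. Indeed, $ab=1$ gives $bab=b$, so $ba=1$ and $a$ is invertible.
* The atoms generate $M$. A minimal nontrivial left divisor is an atom, and removing such divisors one after another must stop.
* If $a$ and $b$ have a common right multiple, they have a least one, the *right lcm* $a\vee b$. Take a minimal common right multiple $m$. Its left gcd with any other one is again a common right multiple, so it equals $m$.

Left lcms are written $a\mathbin{\tilde\vee}b$. The *right basic* elements form the smallest set that contains the atoms and contains $a'$ whenever it contains $a,b$ with $a\vee b=ba'$. *Left basic* is the mirror notion, and *basic* means left or right basic.

Let $\iota:M\to\mathcal U(M)$ be the canonical morphism to the enveloping group. A *multifraction* of *depth* $n$ is a sequence $(a_1,\dots,a_n)$ in $M$. Its *value* is $\iota(a_1)\iota(a_2)^{-1}\iota(a_3)\cdots$.

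For $1\le i<n$ and $x\ne1$, the *reduction* $R_{i,x}$ applies when the equations below can be solved in $M$. It replaces each $a_j$ displayed by $b_j$ and leaves the other entries unchanged.

$$
\begin{array}{llll}
i\text{ even:}& b_{i-1}=a_{i-1}x', & xb_i=a_ix'=x\vee a_i, & xb_{i+1}=a_{i+1};\\
i\ge3\text{ odd:}& b_{i-1}=x'a_{i-1}, & b_ix=x'a_i=x\mathbin{\tilde\vee}a_i, & b_{i+1}x=a_{i+1};\\
i=1:& & b_1x=a_1, & b_2x=a_2.
\end{array}
$$

Substituting these equations shows that reductions preserve the value. Reduction is *semi-convergent* for $M$ if every multifraction of value $1$ can be reduced to $(1,\dots,1)$ in finitely many steps.

### 1.2 The theorem

The main theorem of [D2] is Proposition 3.16 there. We prove it in the following form.

**Theorem A.** *Let $M$ be a noetherian gcd-monoid with finitely many basic elements. If reduction is semi-convergent for $M$, then $\mathcal U(M)$ has decidable word problem.*

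Dehornoy assumes that $M$ is *strongly* noetherian: there is a map $\lambda:M\to\mathbb N$ with $\lambda(ab)\ge\lambda(a)+\lambda(b)$ and $\lambda(a)>0$ for $a\ne1$. This implies noetherian, so Theorem A contains his statement.

We also prove its application, [D2, Corollary 3.17].

**Theorem B.** *If reduction is semi-convergent for a finitely generated Artin–Tits monoid, then the corresponding Artin–Tits group has decidable word problem.*

### 1.3 Previous proofs

The proof of Theorem A in [D2] rests on a decidability result quoted from [D1, Proposition 3.27]; see also the account in [DHR, §1.2]. It has four parts:

1. obtain a finite presentation of $M$;
2. solve the word problem of $M$, using strong noetherianity;
3. decide whether common multiples exist, using an a priori bound derived from the basic elements;
4. prove termination and enumerate all reducts of the input.

Melliti [M] recently replaced the bound in part 3 by cycle detection. This makes that step uniform in the presentation, at the cost of a further theorem. I know of no simpler proof of Theorem A in the literature.

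To deduce Theorem B, both routes need the fact that Artin–Tits monoids have finite Garside families. This theorem of Dehornoy, Dyer and Hohlweg [DDH, DH] is by far the deepest ingredient. It rests on the Brink–Howlett finiteness theorem for small roots and on the theory of low elements.

A 2026 preprint of OpenAI [O] announces, by a long categorical argument, that the word problem is decidable in every Artin group. That would give the conclusion of Theorem B unconditionally. It does not cover Theorem A, and we do not use it.

### 1.4 What is new

**Theorem A (§2).** Parts 1–3 are replaced by one short lemma: a single scan of a word performs each test and computation that reduction needs. The enumeration in part 4 is replaced by one run. The algorithm never tests two words for equality in $M$.

The ingredients are classical, and the point is that they suffice. The scan is one row of Dehornoy's subword reversing over a family closed under complement (compare [DG]). The termination argument, and the observation that any reduction strategy may be used, are also Dehornoy's [D1, D2]. All are proved below, and no result of those papers is assumed.

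**Theorem B (§3).** We use no finite Garside family, low elements or small roots. Instead we show that two elements of a Coxeter group have a common upper bound exactly when the canonical quadratic form is positive on the cone spanned by their inversions. Hohlweg and Labbé [HL, Theorem 3.2], building on Dyer [Dy], gave a related criterion involving the convex hull of all limit roots. Ours involves only a finite Gram matrix, so it can be checked by an algorithm. I have not found it in the literature.

**A better bound (§4).** When the relations preserve length, our algorithm makes at most exponentially many reductions. The bound in [D2, Lemma 3.18], which does not assume this, is a tower of exponentials.

## 2. Proof of Theorem A

Let $M$ be a noetherian gcd-monoid generated by a finite set $S$ with $1\notin S$. Words are over $S$ unless stated otherwise. Equalities and divisibility between words are understood in $M$.

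**Definition.** A *right table* is a set $Q$ of words containing the letters, together with an algorithm that takes $q\in Q$ and $t\in S$ and does the following. If $q$ and $t$ have no common right multiple, it reports failure. Otherwise it returns $q'\in Q$ and a word $t'$ such that
$$tq'=qt'=t\vee q .$$
A *left table* is the mirror image.

Suppose $M$ has finitely many basic elements. Let $S$ be the set of atoms, and let $Q$ consist of one word for each right basic element. By the definition of right basic, $q'$ can always be taken in $Q$. There are finitely many pairs $(q,t)$, so the algorithm is a lookup in a finite list. Thus $M$ has a right table, and likewise a left table. Theorem A therefore follows from Proposition 2 below.

**Lemma 1.** *Given a right table, one can do the following for any $s\in S$ and any word $w$:*

1. *decide whether $s\vee w$ exists, and if so compute a word $w'$ and $q\in Q$ with $sw'=wq=s\vee w$;*
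2. *decide whether $s\le w$, and if so compute a word $w'$ with $sw'=w$.*

*Proof.* Let $w=t_1\cdots t_k$ and $q_0=s$. For $j=1,\dots,k$, apply the table to $(q_{j-1},t_j)$ to obtain
$$t_jq_j=q_{j-1}t_j'=t_j\vee q_{j-1},$$
stopping if it reports failure. By the definition of an lcm and left cancellation, for every $y\in M$,
$$q_{j-1}\le t_jy\iff q_j\text{ is defined and }q_j\le y .$$
Chaining these equivalences gives
$$s\le wy\iff q_k\text{ is defined and }q_k\le y .$$
So $s\vee w$ exists exactly when $q_k$ is defined, and then $s\vee w=wq_k=st_1'\cdots t_k'$. Taking $y=1$ shows that $s\le w$ exactly when $q_k$ is the empty word. ∎

**Proposition 2.** *If $M$ has a right table and a left table, and reduction is semi-convergent for $M$, then $\mathcal U(M)$ has decidable word problem.*

*Proof.* Write the input, a word over $S\cup S^{-1}$, as $w_1w_2^{-1}w_3\cdots$ with words $w_1,\dots,w_n$ over $S$. Run the following algorithm on $(w_1,\dots,w_n)$.

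> While some $R_{i,s}$ with $s\in S$ applies, apply one. When none applies, accept if and only if all $n$ words are empty.

*Each step is effective.* There are finitely many pairs $(i,s)$. For $i\geq2$, the rule $R_{i,s}$ needs one lcm with $s$ and one division by $s$. For $i=1$, it needs two divisions by $s$. Lemma 1 and its mirror image test and compute these.

*The loop stops.* Suppose not, and let $i$ be the largest index used infinitely often. From some time on no larger index is used. Smaller indices do not change entry $i+1$. Each use of $i$ replaces that entry by a proper divisor, always on the same side. This contradicts noetherianity.

*The answer is correct.* The final multifraction has the same value as the input, so an accepted input represents $1$.

For the converse, suppose some $R_{i,x}$ applies to a multifraction. Choose a word for $x$. Let $s$ be its first letter if $i$ is even, and its last letter if $i$ is odd. On the relevant side, every multiple of $x$ is a multiple of $s$, so $R_{i,s}$ also applies. Hence no reduction at all applies to the final multifraction. If its value is $1$, semi-convergence forces it to be $(1,\dots,1)$. All its words are then empty, and the input is accepted. ∎

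This proves Theorem A.

## 3. Proof of Theorem B

Let $(m_{st})$ be a Coxeter matrix on a finite set $S$. The Artin–Tits monoid $M$ is generated by $S$, with the relation $sts\cdots=tst\cdots$ ($m_{st}$ letters on each side) whenever $s\ne t$ and $m_{st}<\infty$. Its enveloping group is the Artin–Tits group.

By Brieskorn and Saito [BS], $M$ is a gcd-monoid. The relations preserve length, so $M$ is noetherian. Reading words backwards is an anti-automorphism of $M$. By Proposition 2, it is therefore enough to construct a right table.

### 3.1 Standard facts

Let $W$ be the Coxeter group, with length function $\ell$. Let $V$ be the real vector space with basis $(\alpha_s)_{s\in S}$ and symmetric form $B(\alpha_s,\alpha_t)=-\cos(\pi/m_{st})$. We use these textbook facts [BB, Chapters 2–4].

* **(C1)** $W$ acts on $V$ preserving $B$. The *roots* are the vectors $w\alpha_s$. Each root $\beta$ has $B(\beta,\beta)=1$ and is positive (all coordinates $\ge0$) or negative (all $\le0$). The reflection $r_\beta:x\mapsto x-2B(\beta,x)\beta$ belongs to $W$.
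* **(C2)** Let $N(w)$ be the set of positive roots $\beta$ with $w^{-1}\beta$ negative. Then $|N(w)|=\ell(w)$. We have $\ell(ws)>\ell(w)$ exactly when $w\alpha_s$ is positive, and then $N(ws)=N(w)\cup\{w\alpha_s\}$.
* **(C3)** For $s\ne t$, the first $m_{st}$ terms of $\alpha_s,\ s\alpha_t,\ st\alpha_s,\dots$ are nonnegative combinations of $\alpha_s$ and $\alpha_t$. Each left coset of the dihedral group $\langle s,t\rangle$ contains an element $p$ with $\ell(pd)=\ell(p)+\ell(d)$ for all $d\in\langle s,t\rangle$.
* **(C4)** Two reduced words for the same element of $W$ are equal in $M$ (Matsumoto–Tits).

Write $w\to ws$ if $\ell(ws)>\ell(w)$. Write $u\preceq z$ if there is a directed path from $u$ to $z$. This is the *weak order*. By (C2), $u\preceq z$ implies $N(u)\subseteq N(z)$.

We also use Newman's lemma [N]. Suppose a directed graph has no infinite directed path, and any two out-neighbours of a vertex have a common descendant. Then any two descendants of a vertex have a common descendant. Here each vertex counts as its own descendant.

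### 3.2 A criterion for upper bounds

**Proposition 3.** *Let $u,v\in W$, and let $K$ be the cone of nonnegative combinations of $N(u)\cup N(v)$. Then $u$ and $v$ have a common upper bound for $\preceq$ if and only if $B(x,x)>0$ for every nonzero $x\in K$.*

*Proof.* Suppose $u,v\preceq z$, and let $0\ne x\in K$. Write
$$x=\sum_{\beta\in N(z)}c_\beta\beta,\qquad c_\beta\ge0,$$
with $\sum c_\beta$ as small as possible. The minimum exists by compactness.

Suppose $c_\beta,c_\gamma>0$ and $k=-2B(\beta,\gamma)>0$. The root $\delta=r_\beta\gamma=\gamma+k\beta$ is positive and $z^{-1}\delta$ is negative, so $\delta\in N(z)$. For small $\varepsilon>0$, replacing $\varepsilon\gamma+\varepsilon k\beta$ by $\varepsilon\delta$ lowers the sum of the coefficients by $\varepsilon k$. This contradicts minimality. So $B(\beta,\gamma)\ge0$ whenever $c_\beta,c_\gamma>0$, and hence $B(x,x)\ge\sum c_\beta^2>0$.

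Conversely, suppose $B(x,x)>0$ on $K\setminus\{0\}$. All roots in $K$ are positive, and we claim that there are finitely many. The cone $K$ is closed, so $B(x,x)\ge\varepsilon\|x\|^2$ on $K$ for some $\varepsilon>0$, where $\|\cdot\|$ is a fixed norm. The roots in $K$ thus form a bounded set.

If this set were infinite, it would contain a convergent sequence of distinct roots $\beta_j$. The elements $g_j=r_{\beta_j}r_{\beta_{j+1}}$ would then tend to the identity map. For large $j$ every root $g_j\alpha_s$ would be positive, so $g_j=1$ by (C2). This gives $\beta_j=\beta_{j+1}$, a contradiction. The claim follows.

Consider the directed graph induced on
$$P=\{w\in W: N(w)\subseteq K\}.$$
By the claim and (C2), $\ell$ is bounded on $P$, so $P$ has no infinite directed path.

Suppose $w\to ws$ and $w\to wt$ in $P$, with $s\ne t$. Then $w\alpha_s,w\alpha_t\in K$. By (C3), the first $m_{st}$ of the roots $w\alpha_s,\ ws\alpha_t,\ wst\alpha_s,\dots$ lie in $K$. By (C2),
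$$w\to ws\to wst\to\cdots$$
is therefore a path of $m_{st}$ steps in $P$. In particular $m_{st}<\infty$. The same holds with $s$ and $t$ exchanged, and the two paths end at the same element.

So Newman's lemma applies to $P$. Both $u$ and $v$ are descendants of $1$ in $P$, so they have a common descendant. ∎

**The criterion is decidable.** From reduced words for $u$ and $v$, (C2) lists the roots in $N(u)\cup N(v)$. Their Gram matrix $G$ has real algebraic entries. Since these roots are positive, the criterion fails exactly when $c^{\mathsf T}Gc\le0$ for some $c$ in the simplex $\{c\ge0,\ \sum c_j=1\}$.

We apply the classical test for copositivity. Such a $c$ exists if and only if, for some index set $J$, the linear system
$$c\ge0,\qquad \textstyle\sum c_j=1,\qquad c_j=0\ \ (j\notin J),\qquad (Gc)_j\le0\ \ (j\in J)$$
has a solution. A solution clearly has $c^{\mathsf T}Gc\le0$. Conversely, let $c$ minimize the form on the simplex, and let $J$ be its support. By Lagrange multipliers, the numbers $(Gc)_j$ for $j\in J$ are all equal, hence equal to $c^{\mathsf T}Gc$. So $c$ is a solution if the minimum is $\le0$. These finitely many linear systems can be decided by elimination, in exact arithmetic.

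*Example.* Take type $\widetilde A_2$, with generators $a,b,c$ and all labels $3$. Then $N(a)=\{\alpha_a\}$ and $N(bc)=\{\alpha_b,\alpha_b+\alpha_c\}$. The cone contains the isotropic vector $\alpha_a+\alpha_b+\alpha_c$, so $a$ and $bc$ have no common upper bound. On this pair, subword reversing with the Artin relations runs forever [M].

### 3.3 The table

Let $Q$ be the set of reduced words. Let $q\in Q$ and $t\in S$, with images $u,v\in W$.

*If $q$ and $t$ have a common right multiple in $M$, then $u$ and $v$ have a common upper bound.* We use the Demazure action: let $w*s$ be the longer of $w$ and $ws$. If $m_{rs}<\infty$, then by (C3) both alternating words of length $m_{rs}$ in $r,s$ send $w$ to the longest element of $w\langle r,s\rangle$. So $*$ is a right action of $M$ on $W$. It satisfies $w\preceq w*a$ for all $a\in M$, as well as $1*q=u$ and $1*t=v$. If $m$ is a common right multiple of $q$ and $t$, it follows that $u,v\preceq1*m$.

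*Conversely, suppose $u,v\preceq z$.* Both $q$ and $t$ extend to reduced words for $z$. By (C4), these words represent the same element $m\in M$, which is a common right multiple. Moreover, any word $q'$ with $tq'=t\vee q$ is reduced. Indeed, $tq'y=m$ for some word $y$. The word $tq'y$ has length $\ell(z)$ and image $z$, so it is reduced, and so is its factor $q'$.

The table works as follows. Use Proposition 3 to decide whether $t\vee q$ exists. If it does, search in order of length for words $q',t'$ with $tq'=qt'$. Each equality test is finite because the relations preserve length. The first solution is a shortest common right multiple, hence the lcm, and we have just shown that $q'\in Q$.

This is a right table, and Theorem B follows from Proposition 2. ∎

The resulting algorithm is uniform: the Coxeter matrix can be part of the input.

## 4. The number of steps

This section is not needed for Theorems A and B.

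**Proposition 4.** *Let $M$ be a noetherian gcd-monoid with finitely many basic elements. Suppose that all words in the atoms representing an element $a$ have the same length $|a|$. Let $C\ge1$ bound the lengths of the basic elements. On an input of depth $n$ with $L$ letters, the algorithm of §2 makes at most $(C+1)^{n-1}L$ reductions.*

*Proof.* Put $E=\sum_i(C+1)^{i-1}|a_i|$. This is a nonnegative integer, initially at most $(C+1)^{n-1}L$. A step $R_{1,s}$ clearly lowers it.

In a step $R_{i,s}$ with $i\ge2$, the element $x'$ is basic by Lemma 1 or its mirror image. Hence
$$|b_{i-1}|\le|a_{i-1}|+C,\qquad |b_i|\le|a_i|+C-1,\qquad |b_{i+1}|=|a_{i+1}|-1 .$$
The change in $E$ is therefore at most
$$(C+1)^{i-2}\bigl(C+(C-1)(C+1)-(C+1)^2\bigr)=-(C+2)(C+1)^{i-2}<0 .$$
So every step lowers $E$. ∎

The total length of the stored words never exceeds $E$, and each step scans each word a bounded number of times. For fixed $M$, the algorithm thus uses $2^{O(n)}L^2$ operations on letters, which is quadratic at each fixed depth.

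Proposition 4 applies to Artin–Tits monoids, since they have finitely many basic elements [DDH, DH]. This last remark is our only use of that theorem.
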